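# Classification of the exactly solvable rational, trigonometric and elliptic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the potentials that are rational in $x$, rational in an exponential, or elliptic, and that have closed-form solutions at a positive proportion of levels. Each of them is either finite-gap or is obtained by finitely many first order intertwinings from an oscillator, Coulomb, Morse, Pöschl–Teller or Eckart potential. Nothing is assumed about poles, monodromy or shape invariance. The main tool is the reduction of the Riccati equation modulo primes.

## 1. Introduction

The factorization method solves a short list of classical Hamiltonians [2, 3], and first order intertwining operators produce infinitely many others from them. Cariñena, Ramos and Fernández [1] explained this technique through a group acting on Riccati equations. They remarked that it accounts for most exactly solvable potentials, and they used more general group elements to build potentials with one known level. This leaves a basic question: are there exactly solvable potentials that intertwining misses?

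The known classifications assume much of the structure in advance.

- Duistermaat and Grünbaum [4], Oblomkov [5], and Gesztesy and Weikard [6] assume that all solutions are meromorphic at every energy. See [7, 8] for later work of this kind.
- García-Ferrero, Gómez-Ullate and Milson [9] prove that an operator with polynomial eigenfunctions of all but finitely many degrees is a Darboux transform of a classical one. The factor multiplying the polynomials must be the same at every level. This excludes the Coulomb and Eckart potentials and their extensions [12, 13].
- Combot [10] classifies the rational potentials whose solutions are rigid functions, such as those of Whittaker type, at every energy.

Acosta-Humánez, Morales-Ruiz and Weil [11] proposed a notion of solvability that presupposes no structure: there should be closed-form solutions at infinitely many energies.

We answer the question for rational, trigonometric and elliptic potentials, assuming only that closed-form solutions occur at a positive proportion of levels. For elliptic potentials, and for rational potentials not of quadratic growth, infinitely many levels suffice. The key observation is that the $p$-curvature [14] of the Schrödinger equation contains its high energy expansion, truncated at order $p$. Closed-form solutions then determine the residues of that expansion by interpolation.

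Section 2 states the theorem. Section 3 shows how to recognize Darboux transforms and finite-gap potentials. Section 4 reduces the problem to five cases and settles the Coulomb case. Section 5 develops the reduction modulo $p$, which is applied to the other four cases in Sections 6 and 7. Section 8 gives consequences and examples, and Section 9 describes what remains open.

## 2. Factorization energies and exactly solvable potentials

Let $K$ be $\mathbb C(x)$, or $\mathbb C(e^{\lambda x})$ with $\lambda\in\mathbb C^*$, or the field of elliptic functions of a lattice. We call $V\in K$ rational, trigonometric or elliptic, respectively. A complex dilation sets $\lambda=1$.

Put $z=x$ in the first case and $z=e^x$ in the second. The *ends* are $z=\infty$ in the first case and $z=0,\infty$ in the second. An unqualified *pole* of $V$ lies at finite $x$. A prime or $\partial$ means $d/dx$. The *degree* of $w\in K$ is its number of poles on the $z$-sphere or the torus, counted with multiplicity.

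Consider $H_V=-\partial^2+V$ and the equations

$$\psi''=(V-E)\psi,\tag{1}$$

$$w'+w^2=V-E.\tag{2}$$

We call $E\in\mathbb C$ a *factorization energy* if (2) has a solution $w\in K$. Then $\exp\int w$ is a closed-form solution of (1). Let $N(d)\le\infty$ be the number of energies at which (2) has a solution of degree at most $d$. In the familiar examples the degree is comparable to the index of the level, which motivates the following definition.

**Definition.** $V$ is *exactly solvable* if $\limsup_{d\to\infty}N(d)/d>0$.

If $v\in K$ solves (2) at some energy, then $\partial-v$ intertwines $H_V$ with $H_{V-2v'}$. A *Darboux transform* of $V$ is the result of finitely many such steps, possibly none. We call $V$ *finite-gap* if

$$R'''=4(V-E)R'+2V'R\tag{3}$$

has a nonzero solution $R\in K[E]$. This is the usual condition that $V$ satisfy a stationary KdV equation [16]. Equation (3) is the one satisfied by products of two solutions of (1).

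The *classical potentials* are the following, with arbitrary complex parameters. In I and II, $K=\mathbb C(x)$ and $y=x-x_0$. In III–V, $K=\mathbb C(e^x)$ and $y=m(x-x_0)$ with $m$ a nonzero integer.

| | Name | Potential |
|---|---|---|
| I | oscillator | $a^2y^2+g/y^2+c,\quad a\ne0$ |
| II | Coulomb | $b/y+g/y^2+c,\quad b\neq0$ |
| III | Morse | $a^2e^{2y}+be^y+c,\quad a\ne0$ |
| IV | Pöschl–Teller | $g_1/\sinh^2(y/2)+g_2/\cosh^2(y/2)+c$ |
| V | Eckart | $g/\sinh^2(y/2)+b\coth(y/2)+c,\quad b\ne0$ |

Since $x_0$ and $\lambda$ are complex, the Scarf and Rosen–Morse potentials are included.

**Theorem 1.**

*(a) A potential $V\in K$ is exactly solvable if and only if it is finite-gap or a Darboux transform of a classical potential.*

*(b) Suppose that $V$ is elliptic, or rational and not of quadratic growth, or trigonometric and infinite at both ends. If $V$ has infinitely many factorization energies, then it is finite-gap or a Darboux transform of a Coulomb potential.*

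The "if" part is known. Suppose that $R\in K[E]$ solves (3). Its leading coefficient is constant, and so is $q(E)=R'^2-2RR''+4(V-E)R^2$. Then $(R'+\sqrt q)/2R$ solves (2) for every $E$ and has bounded degree.

For a classical potential, the terminating hypergeometric series [2, 3] give a solution of degree $O(n)$ for each large $n$. Its energy is a nonconstant rational function of $n$. Finally, if $v$ and $w$ solve (2) at energies $\varepsilon\neq E$, the Bäcklund formula

$$\tilde w=-v-\frac{\varepsilon-E}{v-w}\tag{4}$$

gives a solution for $V-2v'$ at energy $E$ (see [1]). Its degree is at most $\deg w+2\deg v$.

Sections 3–7 prove the remaining assertions.

## 3. Gauge transformations and Darboux chains

**Lemma 1.** *Suppose that a homogeneous linear differential system with coefficients in $K[E]$ has, for infinitely many $E$, a nonzero solution in a fixed finite-dimensional space. Then it has a nonzero solution polynomial in $E$ with coefficients in that space. In particular, it has a nonzero solution over $K[E]$ if, for uncountably many $E$, it has one over $K$ with poles in a fixed finite set.*

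*Proof.* On the given space the system becomes a matrix over $\mathbb C[E]$. Its kernel is nonzero at infinitely many points, hence over $\mathbb C(E)$. For the last assertion, functions with poles in a fixed finite set form a countable union of finite-dimensional spaces. ∎

We call $U,V\in K$ *gauge equivalent at $E$* if some map $\phi\mapsto A\phi+B\phi'$, with $A,B\in K$, takes the solutions of $H_U\phi=E\phi$ onto those of (1). The next proposition follows the argument of [5, 9].

**Proposition 1.** *If $U$ and $V$ are gauge equivalent at uncountably many energies, then $V$ is a Darboux transform of $U$.*

*Proof.* The pair $(A,B)$ satisfies a linear system over $K[E]$. Its poles lie among the ends and the poles of $U$ and $V$. Lemma 1 gives a nonzero solution $\sum_l(A_l,B_l)E^l$. The nonzero operator $D=\sum_l(A_l+B_l\partial)H_U^l$ then satisfies $H_VD=DH_U$.

Take such a $D$ of least order. If the order is zero, then $V=U$. Otherwise $\ker D$ is $H_U$-invariant and contains an eigenfunction $\phi$, say of energy $E_0$. Right division of $D$ by $H_U-E_0$ leaves a remainder of order at most one. This remainder kills $\phi$ and is nonzero by minimality, so $v=\phi'/\phi\in K$. Thus $D=D_1(\partial-v)$ and $H_VD_1=D_1H_{U-2v'}$. Induct on the order. ∎

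We shall use the classical rigidity of the hypergeometric and Whittaker equations in the following form.

**Lemma 2.** *Consider two second order linear equations over $\mathbb C(\zeta)$ whose solutions are meromorphic near every point outside a set $Z$. Assume one of the following.*

*(a) $Z$ consists of three regular singular points, where the two equations have the same exponents. No sum of three exponents, one from each point, is an integer.*

*(b) $Z=\{0,\infty\}$, and $0$ is regular singular with the same exponents for both equations. Both have formal solutions $e^{\pm\kappa\zeta}\zeta^{\theta_\pm}(1+O(1/\zeta))$, with the same $\kappa\ne0$ and $\theta_\pm$. No exponent at $0$ is congruent to $\theta_+$ or $\theta_-$ modulo $\mathbb Z$.*

*Then the equations are gauge equivalent over $\mathbb C(\zeta)$.*

*Proof.* In (a) the monodromy is generated by an irreducible pair of $2\times2$ matrices. Such a pair is determined up to conjugacy by the characteristic polynomials of its members and of their product.

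In (b) the trace of the monodromy is $e^{2\pi i\theta_+}(1+s_1s_2)+e^{2\pi i\theta_-}$, where $s_1,s_2$ are the Stokes multipliers. So $s_1s_2$ is nonzero and is the same for both equations. After rescaling the formal solutions, the Stokes matrices agree.

In either case, the quotient of suitable fundamental matrices is single-valued and has moderate growth everywhere. It is therefore rational. ∎

The link between integrability at all energies and equation (3) goes back to Drach [17].

**Proposition 2.** *If $N(d)=\infty$ for some $d$, then $V$ is finite-gap.*

*Proof.* The energies counted by $N(d)$ form a constructible subset of $\mathbb C$, hence a cofinite one. Choose a countable algebraically closed field $k_0\subset\mathbb C$ over which $K$, $\partial$ and $V$ are defined. Let $K_0$ be the corresponding function field over $k_0$. Take a factorization energy $E$ transcendental over $k_0$.

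If (2) had only one solution in $K$, it would be fixed by $\operatorname{Aut}(\mathbb C/k_0(E))$ and so would lie in $K_0(E)$. But for $w\in K_0(E)$ the degree of $w'+w^2$ in $E$ cannot be one. Hence there are two solutions $w,\tilde w$, and $1/(w-\tilde w)\in K$ solves (3). Its poles lie among the ends and the poles of $V$, so Lemma 1 applies. ∎

## 4. Reduction to five cases

From now on $V$ is exactly solvable or satisfies the hypotheses of Theorem 1(b). By Proposition 2 we may assume that every $N(d)$ is finite.

### 4.1. Types of solutions

Let $w\in K$ solve (2). Away from the ends and the poles $x_j$ of $V$, it has only simple poles of residue one. Let $n$ be their number.

Substituting Laurent series in (2) shows that the polar part of $w$ at $x_j$ has at most two possible values, both independent of $E$. The same holds at an end where $V$ is infinite. We call these finitely many choices the *type* of $w$. Put

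$$\rho_j=\operatorname{Res}_{x_j}w,\qquad \nu=n+\sum_j\rho_j,$$

where the sum runs over the poles modulo periods. Then $\deg w=n+O(1)$.

The residue theorem identifies $\nu$. In the elliptic case $\nu=0$. In the rational case $\nu$ is the coefficient of $1/x$ in $w$ at infinity. In the trigonometric case it is the constant term of $w$ at $z=\infty$ minus that at $z=0$.

At a trigonometric end where $V$ is infinite, the constant term of $w$ depends only on the type. The coefficient of $1/x$ depends only on the type if $V$ grows faster than $x^2$. It vanishes if $V=c+O(x^{-2})$ and $E\ne c$. If $V$ has a pole of odd order at an end, there are no solutions.

Since $n$ must be unbounded, five cases remain, up to translation and reflection of $x$. We write $V_-$ and $V_+$ for the values of $V$ at $z=0$ and $z=\infty$, and $\delta=V_--V_+$.

| Case | Behaviour of $V$ | Energy |
|---|---|---|
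| I | $a^2x^2+c+O(1/x)$, $a\neq0$ | $E=c+a(2\nu+1)$ |
| II | $c+b/x+O(x^{-2})$, $b\ne0$ | $E=c-b^2/4\nu^2$ |
| III | $V_-$ finite, $V\sim a^2z^{2\mu}$ at $\infty$, $\mu\ge1$ | $E=V_--(\nu_0-\nu)^2$ |
| IV | $V_\pm$ finite, $\delta=0$ | $E=V_--\nu^2/4$ |
| V | $V_\pm$ finite, $\delta\ne0$ | $E=V_--(\nu+\delta/\nu)^2/4$ |

The energies follow by expanding (2) at the ends; we discard the finitely many with $\nu=0$. In case I the sign of $a$ is chosen so that $w\sim-ax$. In case III, $\nu_0$ is the constant term of $w$ at $z=\infty$.

Thus the type and $n$ determine $E$. We fix a type for which the set $S$ of values of $n$ is infinite in case II and has **positive upper density** in the other cases. This is possible because only case II can occur in Theorem 1(b). Let $\Sigma$ be the corresponding set of energies.

### 4.2. The order of the poles

**Lemma 3.** *Every pole of $V$ has order at most two.*

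*Proof.* In case II, $\Sigma$ has a finite accumulation point. In the other cases, $\Sigma$ has at least a fixed multiple of $\sqrt R$ points in $|E|\le R$ for arbitrarily large $R$. By the identity theorem or Jensen's formula, there is $\eta>0$ with the following property: an entire function that is $O(e^{\eta|E|^{1/2}})$ and vanishes on $\Sigma$ is zero.

Suppose that $x=0$ is a pole of order greater than two. The order is even, say $2\mu+2$. The Laurent series of $w$ is independent of $E$ through the term $x^\mu$. Call this part $h=\alpha x^{-\mu-1}+\cdots$. Then $Q=V-h'-h^2$ is holomorphic at $0$. With $G'=h$, the substitution $\psi=e^G\phi$ gives

$$\phi''+2h\phi'=(Q-E)\phi.\tag{5}$$

On a short ray where $\alpha x^{-\mu}>0$, the function $|e^{G}|$ increases from zero. On this ray the Volterra equation

$$\phi(x)=1+\int_0^x\!\!\int_0^y e^{2G(s)-2G(y)}(Q(s)-E)\phi(s)\,ds\,dy$$

has a unique bounded solution, which is entire in $E$. Iteration gives $|\phi|\le\cosh L|x|$ and $|\phi'|\le L\sinh L|x|$, where $L^2=|E|+\sup|Q|$.

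Continue $\phi$ once around a small circle $|x|=r$, with $8r<\eta$. Since $1+2\pi<8$, Gronwall's inequality gives $\phi,\phi'=O(e^{8r|E|^{1/2}})$ there.

For $E\in\Sigma$ we have $\phi=\exp\int_0^x(w-h)$, which is holomorphic in the disc. So the increments of $\phi$ and $\phi'$ around the circle vanish on $\Sigma$, as do the integrals $\oint x^l\phi\,dx$ for $l\ge0$. They therefore vanish identically, and $\phi$ is holomorphic in the disc for every $E$.

Write $\phi=\sum_i\phi_i(x)E^i$. Cauchy's estimate on $|E|=i^2$ gives $|\phi_i|\le C^{i}i^{-2i}$ in the disc for $i\ge1$. Also $\phi_0(0)=1$, and for $i\ge1$

$$\phi_i''+2h\phi_i'-Q\phi_i=-\phi_{i-1},\qquad\phi_i(0)=0.$$

By induction the leading term of $\phi_i$ is $\bigl(-2\alpha(\mu+2)\bigr)^{-i}x^{(\mu+2)i}/i!$. This contradicts the bound for large $i$. ∎

We call a pole *apparent* if all solutions of (1) are meromorphic there for every $E$. At a pole placed at $0$, write $V=gx^{-2}+\sum_{l\ge-1}v_lx^l$. A solution $\sum a_lx^{\rho+l}$, with $\rho(\rho-1)=g$, obeys

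$$l(l+2\rho-1)a_l=\sum_{i<l}v_{l-2-i}\,a_i-Ea_{l-2}.\tag{6}$$

If $g=\ell(\ell+1)$ with $\ell\geq0$ an integer, and $v_{-1}=v_1=\dots=v_{2\ell-1}=0$, then (6) shows that the pole is apparent. This is the criterion of [4].

### 4.3. The Coulomb case

**Proposition 3.** *In case II, $V$ is a Darboux transform of a Coulomb potential.*

*Proof.* Let $x_j$ be a non-apparent pole. We first show that $l=1-2\rho_j$ is not a positive integer. If it were, the right side of (6) at that index would be a polynomial in $E$ vanishing on $\Sigma$, hence zero. For even $l$ this polynomial has degree exactly $l/2$. For odd $l$ its vanishing makes the pole apparent.

Suppose that there are two non-apparent poles $x_1,x_2$. Write the solution with exponent $\rho_1$ at $x_1$ as

$$\psi=\phi(x,E)\prod_j(x-x_j)^{\rho_j},\qquad \phi(x_1,E)=1.$$

The function $\phi$ is entire in $E$. For $E\in\Sigma$ it is also entire in $x$. As in Lemma 3, this property is expressed by the vanishing of entire functions of $E$, so it holds for all $E$.

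Since $|l(l+2\rho_1-1)|\ge l^2/C$, a majorant for (6) bounds $\phi$ by $Ce^{C|E|^{1/2}}$ near $x_1$. Gronwall's inequality then gives, for large $r$,

$$|\phi|\le C_r\,e^{Cr|E|^{1/2}}\qquad(|x|\le r),$$

with $C$ independent of $r$. Hence the coefficients in $\phi=\sum\phi_iE^i$ satisfy $|\phi_i|\le C_r(Cr/i)^{2i}$ on this disc.

By (6) at $x_2$, the function $\phi(x_2,E)$ has no zeros. Its order is at most $1/2$, so it is constant. Thus $\phi_i(x_1)=\phi_i(x_2)=0$ for $i\ge1$. It now follows from (6) that $\phi_i$ vanishes to order $2i$ at both points. Its leading coefficient at $x_1$ has modulus

$$\prod_{l=1}^i|2l(2l+2\rho_1-1)|^{-1}\ge(Ci)^{-2i}.$$

The maximum principle for $\phi_i/[(x-x_1)(x-x_2)]^{2i}$ gives $1\le C_r(C'/r)^{2i}$, with $C'$ independent of $r$ and $i$. This fails when $r>C'$ and $i\to\infty$.

So there is at most one non-apparent pole, and we place it at $0$. Let $g$ be the coefficient of $x^{-2}$ in $V$ at $0$, and put $U=c+b/x+g/x^2$. Both equations have formal solutions $e^{\pm\kappa x}x^{\pm b/2\kappa}(1+O(1/x))$, where $\kappa^2=c-E$. Lemma 2(b) applies outside a countable set of energies. Proposition 1 finishes the proof. ∎

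## 5. The high energy expansion and its reduction modulo $p$

### 5.1. Residues of the expansion

For $E=-k^2$, equation (2) has the formal solution

$$\hat w=k+\sum_{r\ge1}w_rk^{-r},\qquad w_1=\frac V2,\qquad 2w_{r+1}=-w_r'-\sum_{i=1}^{r-1}w_iw_{r-i}.\tag{7}$$

Each $w_r$ is a polynomial in $V,V',\dots$ over $\mathbb Z[1/2]$. It has weight $r+1$ when $V^{(i)}$ is given weight $i+2$.

**Lemma 4.** *If every $w_r$ has zero residue at a pole of order at most two, then the pole is apparent or $V$ is even about it.*

*Proof.* Put the pole at $0$. Suppose that $V$ is not even, and let $vx^{2q-1}$, with $q\ge0$, be its lowest odd term. The residue of $w_{2q+1}$ has weight $2q+1$, where $g$ has weight $0$ and $v_l$ has weight $l+2$. Each of its monomials contains an odd coefficient, so it equals $v$ times a polynomial in $g$. We may therefore compute it by linearizing at $V=g/x^2$.

The series $R=1/(\hat w(k)-\hat w(-k))$ solves (3), and $2\hat w=(R'+1)/R$. A variation $\dot V$ produces a variation $\dot w$ of $\hat w$ with

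$$(R\dot w)'+\dot w=R\dot V.$$

Hence $\operatorname{Res}\dot w=\operatorname{Res}(R\dot V)$. For $V=g/x^2$, equation (3) gives $R=\sum_i\beta_ix^{-2i}k^{-2i-1}$, where

$$\beta_0=\tfrac12,\qquad \beta_{i+1}=-\frac{2i+1}{2i+2}\bigl(g-i(i+1)\bigr)\beta_i.$$

Thus $\operatorname{Res}w_{2q+1}=v\beta_q$. Its vanishing forces $g=\ell(\ell+1)$ with $0\le\ell<q$. The pole is then apparent by the criterion following (6). ∎

### 5.2. Reduction of the solutions

We now consider cases I, III, IV and V. Call a prime $p$ *good* if every class modulo $p$ contains two elements of $S$ that are incongruent modulo $p^2$.

**Lemma 5.** *Every set of primes with $\sum1/p=\infty$ contains infinitely many good primes.*

*Proof.* If $p$ is not good, $S$ misses at least $p-1$ classes modulo $p^2$. By the Chinese remainder theorem, the upper density of $S$ is at most $\prod(1-(p-1)/p^2)$ over any finite set of such primes. Since the density is positive, the sum of their reciprocals converges. ∎

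The lemma applies to the primes in a reduced residue class, and to the primes that split completely in a number field.

Put $\ell_j=z'/(z-z_j)$, where $z_j=z(x_j)$. By Lemma 3, the solution belonging to $n\in S$ has the form

$$w=u_n+P'/P,\qquad u_n=\sum_j\rho_j\ell_j+h_n,\tag{8}$$

with $P$ a polynomial in $z$ of degree $n$. Here

- $h_n=-ax$ in case I;
- $h_n=Q(z)+\nu_0-\nu$ in case III, with $Q$ a fixed polynomial;
- $h_n=-(\nu+\delta/\nu)/2$ in cases IV and V.

Let $\mathcal B\subset\mathbb C$ be a finitely generated ring containing $1/2$ and all the constants just used, including the partial fraction coefficients of $V$. We require the differences $z_i-z_j$ for $i\neq j$, and the nonzero numbers among $a,\delta,z_j$, to be units. Finitely many further numbers may be adjoined before $p$ is chosen.

By the Nullstellensatz, $\mathcal B$ maps to a number field. This gives a homomorphism $\mathcal B\to F=\overline{\mathbb F}_p$ for every large $p$. It gives a homomorphism $\mathcal B\to\mathbb Z_p$ for every large $p$ that splits completely in that field.

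For $w$ as in (8), equation (2) is a homogeneous linear system for the coefficients of $P$. Its entries lie in $\mathcal B$, or in $\mathcal B[1/\nu]$ in case V. The existence of a nonzero solution survives any homomorphism to a field.

Hence each $n\in S$ gives a solution of the form (8) over $F$, provided in case V that $\nu$ maps to a unit. For split $p$ we also get a solution with $P\in\mathbb Z_p[z]$ primitive. This solution lies in the local ring $\mathbb Z_p[z]_{(p)}$.

### 5.3. The $p$-curvature

On $F(z)$ we have $\partial^p=\epsilon\partial$, where $\epsilon=0$ for $z=x$ and $\epsilon=1$ for $z=e^x$. Define

$$\mathcal C(f)=f^{(p-1)}-\epsilon f,\qquad \Lambda(f)=f^p+\mathcal C(f).$$

Jacobson's formula says that $\psi'=f\psi$ implies $(\partial^p-\epsilon\partial)\psi=\Lambda(f)\psi$; see [15, Ch. 13]. The map $\Lambda$ is additive and kills logarithmic derivatives. It also kills $\mathbb F_p$ when $\epsilon=1$. The map $\mathcal C$ is $F$-linear and kills derivatives.

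Modulo equation (1), the operator $\partial^p-\epsilon\partial$ acts on $(\psi,\psi')^T$ by a matrix $\Psi(E)$ over $F(z)[E]$, called the $p$-curvature. Its trace is zero because the Wronskian is constant. Put $\Delta(E)=-\det\Psi(E)$.

If $w$ solves (2), then $(1,w)^T$ is an eigenvector of $\Psi$ with eigenvalue $\Lambda(w)$. Therefore

$$\Delta(E)=\Lambda(w)^2.\tag{9}$$

This also holds for solutions over $F(z)((1/k))$ or $F(z)[t]/(t^2)$, with $k$ and $t$ constant.

Apply (9) to the series (7). We have

$$\Lambda(\hat w)=k^p-\epsilon k+\sum_{r<p}\mathcal C(w_r)k^{-r}+O(k^{-p}).$$

Its square must be a polynomial in $k$, which proves the following formula.

**Proposition 4.** *For every large prime $p$,*

$$\Delta(-k^2)=k^{2p}-2\epsilon k^{p+1}+\epsilon k^2+2\sum_{r=1}^{p-1}\mathcal C(w_r)k^{p-r}+\Delta(0).\tag{10}$$

*In particular, the polynomial $\hat\Delta(E)$ obtained by taking the coefficients of $\Delta$ in the vector space $F(z)/F$ has degree at most $(p-1)/2$.*

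To recover residues, fix $r$ and write, in characteristic zero,

$$w_r=\sum_j(\operatorname{Res}_{x_j}w_r)\,\ell_j+\text{const}+f',\qquad f\in K.$$

Adjoin the partial fraction coefficients of $f$ to $\mathcal B$. Since $\Lambda(\ell_j)=0$, we obtain

$$\mathcal C(w_r)\equiv-\sum_j(\operatorname{Res}_{x_j}w_r)\,\ell_j^{\,p}\pmod F.\tag{11}$$

The functions $\ell_j^p$ are linearly independent modulo $F$.

## 6. The oscillator, Morse and Pöschl–Teller cases

**Proposition 5.** *In cases I, III and IV, $\mathcal C(w_r)\in F$ for every large good prime $p$ and all $r<p$. Each pole of $V$ is apparent, or else $V$ is even about it.*

*Proof.* In case I, $u_n$ is independent of $n$. In cases III and IV, two of the $u_n$ differ by an integer or a half-integer. So $\Lambda(w)=\Lambda(u_n)$ is independent of $n$. By (9), $\Delta$ takes one and the same value at all the reduced energies.

The energy is a polynomial of degree one or two in $n$, and $S$ meets every class modulo $p$. There are therefore at least $(p+1)/2$ distinct reduced energies. So $\hat\Delta$ is constant, and (10) gives the first assertion.

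If some $\operatorname{Res}_{x_j}w_r$ were nonzero, we could adjoin its inverse to $\mathcal B$ and then choose a large good $p>r$. This would contradict (11). Lemma 4 now applies. ∎

**Proposition 6.** *In cases I, III and IV, $V$ is a Darboux transform of an oscillator, Morse or Pöschl–Teller potential, respectively.*

*Proof.* In each use of Lemma 2 below, its hypotheses hold outside a countable set of energies. Proposition 1 then gives the conclusion.

*Case I.* Oblomkov's theorem [5] states that a rational potential of quadratic growth with only apparent poles is a Darboux transform of a harmonic oscillator. So assume that there is a non-apparent pole. Then $V$ is even about it. Since $V=a^2x^2+O(1)$, this pole is $x=0$.

Put $U=a^2x^2+c+g/x^2$, with the same double pole as $V$. In the variable $\zeta=x^2$ both equations have rational coefficients and the same exponents at $0$. They also have the same exponential factors and formal exponents at $\infty$. Apply Lemma 2(b).

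*Case III.* The two ends differ, so $V$ is not even about any point. All poles are therefore apparent. We claim that $V$ is a function of $z^\mu$.

If not, let $vz^{2\mu-i}$ be the first term of $V$ at $z=\infty$ with $\mu\nmid i$, and adjoin $1/v$ to $\mathcal B$. Write $i\equiv\pm l\pmod{2\mu}$ with $0<l<\mu$. Choose a large good prime $p\equiv\mp1\pmod{2\mu}$. Then

$$q=(lp+i)/2\mu$$

is an integer not exceeding $(p-1)/2$.

The polynomial $w_{2q-1}$ equals $\binom{1/2}{q}V^q$ plus monomials with fewer than $q$ factors. Those monomials contain no power $z^e$ with $\mu\nmid e$ and $e\ge2\mu q-i$. Hence the coefficient of $z^{2\mu q-i}=z^{lp}$ in $w_{2q-1}$ is

$$q\binom{1/2}{q}a^{2q-2}v,$$

which is nonzero in $F$. Since $\mathcal C(z^e)=(e^{p-1}-1)z^e$, the function $\mathcal C(w_{2q-1})$ is not constant. This contradicts Proposition 5.

Thus $V$ is rational in $\zeta=z^\mu$, with $V=a^2\zeta^2+b\zeta+O(1)$ at infinity. Apply Lemma 2(b) to $V$ and $U=a^2\zeta^2+b\zeta+V_-$.

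*Case IV.* Put $\kappa^2=V_--E$. If all poles are apparent, the solutions with exponents $\pm\kappa$ at $z=0$ are $z^{\pm\kappa}$ times rational functions whenever $2\kappa\notin\mathbb Z$. So $V$ is gauge equivalent to the constant $V_-$.

Otherwise, let $x_0$ be a non-apparent pole and let $2\pi i/m$ be the primitive period of $V$. Since $V$ is even about $x_0$, it is rational in $\zeta=\cosh m(x-x_0)$. If $x_1$ is another non-apparent pole, then $2(x_1-x_0)$ is a period, so $\zeta(x_1)=\pm1$.

Choose the Pöschl–Teller potential $U$ with constant term $V_-$ and the same double pole coefficients as $V$ at $x_0$ and $x_0+\pi i/m$. The two equations have the same exponents at $\zeta=1,-1,\infty$. Apply Lemma 2(a). ∎

## 7. The Eckart case

In case V the energy has degree four in $\nu$, so only about $p/4$ values are available for interpolation. We compensate by showing that they are double zeros.

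For large $k$ put $\kappa_\pm=(k^2+V_\pm)^{1/2}=k+O(1/k)$. These series are the values of $\hat w$ at the ends. By the residue theorem,

$$\sum_j\operatorname{Res}_{x_j}\hat w=\kappa_+-\kappa_-.$$

### 7.1. The residues

**Proposition 7.** *There are constants $\sigma_j$, with sum $2\pi$ over a period, such that*

$$\operatorname{Res}_{x_j}\hat w=\frac{\sigma_j}{2\pi}(\kappa_+-\kappa_-).\tag{12}$$

*Proof.* Take a large good split prime, and write $E(\nu)=V_--(\nu+\delta/\nu)^2/4$. We show that $\Delta(E(\nu))$ vanishes at least twice at each point of $\mathbb F_p^*$.

For such a point choose $n,\tilde n\in S$ above it, incongruent modulo $p^2$. Let $w,\tilde w\in\mathbb Z_p[z]_{(p)}$ be their solutions, with energies $E,\tilde E$. The constants in (8) reduce into $\mathbb F_p$, so $\Lambda(w)=\Lambda(\tilde w)=0$. Thus $\Delta(E)=0$.

If $dE/d\nu\equiv0\pmod p$, the zero in $\nu$ is already double. Otherwise $\tilde E=E+pe$ with $e$ a unit, and there are two possibilities.

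- If $w\not\equiv\tilde w\pmod p$, then $\Psi(E)$ kills two independent vectors. So $\Psi(E)=0$, and its determinant vanishes twice.
- If $\tilde w=w+pf$, then $f'+2wf\equiv-e\pmod p$. Hence $w+tf$ solves (2) at energy $E+te$ over $F(z)[t]/(t^2)$. By (9), $\Delta(E+te)=(t\,\mathcal C(f))^2=0$, so the zero is again double.

By Proposition 4, $\nu^{p-1}\hat\Delta(E(\nu))$ is a polynomial of degree at most $2p-2$. It is therefore a fixed vector of $F(z)/F$ times $(\nu^{p-1}-1)^2$. All coefficients of $\hat\Delta$ are then proportional.

By (10) and (11), the vectors $(\operatorname{Res}_{x_j}w_r)_j$ and $(\operatorname{Res}_{x_j}w_1)_j$ are proportional modulo $p$, for each fixed $r$ and all large good split $p$. They are also proportional over $\mathbb C$, since a nonzero $2\times2$ minor could have been inverted in $\mathcal B$. The entries of the second vector have sum $-\delta/2\ne0$. The formula for the sum of the residues now gives (12). ∎

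Call a pole *active* if $\sigma_j\ne0$, and let $s\ge1$ be the number of active poles per period. Since $V_-\ne V_+$, the potential is not even about any point. By Lemma 4 all other poles are apparent.

### 7.2. The connection matrices

Choose $M$ so that all poles lie in $|\operatorname{Re}x|<M-1$. In $\pm\operatorname{Re}x\ge M$, let $f_\pm(x,\kappa)\sim e^{\kappa x}$ be the Frobenius solution at that end, with energy $V_\pm-\kappa^2$. It is meromorphic in $\kappa$.

The recurrence for $f_-$ has denominators $l(l+2\kappa)$. Hence, as $\kappa\to\infty$ in any closed sector avoiding the negative axis,

$$f_-=e^{\kappa x}(1+O(1/\kappa)),\qquad f_-'=e^{\kappa x}(\kappa+O(1)).\tag{13}$$

The same holds for $f_+$ in sectors avoiding the positive axis.

Fix a unit complex number $\omega$ with $|\arg\omega|<\pi/4$, such that no line $\gamma_y=iy+\omega\mathbb R$ contains two poles. Let $\gamma_{y_j}$ be the line through $x_j$. After a translation, $\gamma_0$ contains no pole.

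Put $\mathbf f_\pm=(f_\pm(x,\kappa_\pm),f_\pm(x,-\kappa_\pm))^T$. Continuation along a line $\gamma_y$ without poles defines a matrix $T_y$ by

$$\mathbf f_-=T_y\mathbf f_+,\qquad T_y=\begin{pmatrix}T_y^{++}&T_y^{+-}\\T_y^{-+}&T_y^{--}\end{pmatrix},\qquad\det T_y=\frac{\kappa_-}{\kappa_+}.$$

With $\operatorname{Wr}(f,g)=f'g-fg'$ we have

$$T_y^{++}=\operatorname{Wr}\bigl(f_-(\cdot,\kappa_-),f_+(\cdot,-\kappa_+)\bigr)/2\kappa_+.$$

This function is meromorphic on the connected curve $\kappa_-^2-\kappa_+^2=\delta$. The other entries are obtained from it by changing the signs of $\kappa_\pm$.

The next lemma turns the formal identity (12) into an exact one. Write $D(u)=\operatorname{diag}(e^{iu},e^{-iu})$.

**Lemma 6.** $T_{y_j+0}=D(\sigma_j\kappa_-)\,T_{y_j-0}\,D(-\sigma_j\kappa_+)$.

*Proof.* By analytic continuation it suffices to treat $T^{++}$ for large $k$ in a sector $|\arg(k\omega)|\le\pi/2+\eta$, with $\eta$ small.

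*Paths.* For $\pm\arg(k\omega)\ge0$, take the line through $x_j$ with direction $\omega e^{\mp3i\eta}$. Follow it from $\operatorname{Re}x=-\infty$ to its point $x_*$ with $\operatorname{Re}x_*=M$. Push it slightly above or below $x_j$, changing its direction by at most $\eta$. For small $\eta$ the two paths give the same continuations as $\gamma_{y_j\pm0}$. Along both, $\operatorname{Re}(k\,dx)\ge|k\,dx|\sin\eta$.

*An approximate solution.* Let $d(x)$ be the smaller of $1$ and the distance to the poles, and put $m_r=\sup d^{r+1}|w_r|$. Cauchy's estimate and (7) give

$$2m_{r+1}\le e(r+2)m_r+\sum_{i=1}^{r-1}m_im_{r-i}.$$

It follows that $|w_r|,|w_r'|\le C^rr!$ on the paths. Let $w_*$ be the series $\hat w$ truncated at $r=\lfloor|k|/eC\rfloor$. Then $w_*=k+O(1)$, and $w_*$ satisfies (2) up to an error $O(e^{-c|k|})$ with $c>0$.

*Comparison.* The difference $\xi=f_-'/f_--w_*$, with $f_-=f_-(x,\kappa_-)$, obeys

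$$\xi'=-(2w_*+\xi)\xi+O(e^{-c|k|}).$$

Its limit at $\operatorname{Re}x=-\infty$ is $O(e^{-c|k|})$, because the series for $\kappa_-$ converges. The first term on the right decreases $|\xi|$ along the paths as long as $|\xi|\le1$. Hence $\xi=O(e^{-c|k|})$ throughout.

Evaluate the two Wronskians at $x_*$, in the form $f_-f_+(f_-'/f_--f_+'/f_+)$. By (13) the last factor is $2k+O(1)$, and its two values differ by $O(e^{-c|k|})$. The lower path followed by the reversed upper path encircles $x_j$ positively. So (12) gives

$$\frac{T^{++}_{y_j+0}}{T^{++}_{y_j-0}}=e^{-\oint w_*dx}\bigl(1+O(e^{-c|k|})\bigr)=e^{i\sigma_j(\kappa_--\kappa_+)}\bigl(1+O(e^{-c|k|})\bigr).$$

The last error is holomorphic and exponentially small in a sector of opening greater than $\pi$. By the Phragmén–Lindelöf principle it is zero. ∎

By Lemma 6, the product $\Pi=T_y^{+-}T_y^{-+}$ is independent of $y$. The matrix $T_{y_j+0}T_{y_j-0}^{-1}$ is a local monodromy matrix at $x_j$, so its trace is $2\cos2\pi\rho_j$. Computing this trace with Lemma 6 gives, for each active pole,

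$$\Pi=\frac{\kappa_-}{\kappa_+}\cdot\frac{\cos2\pi\rho_j-\cos\sigma_j(\kappa_--\kappa_+)}{2\sin\sigma_j\kappa_-\,\sin\sigma_j\kappa_+}.\tag{14}$$

### 7.3. The position of the poles

**Lemma 7.** *The active poles form a single progression $x_1+2\pi i\mathbb Z/s$, and $\sigma_j=2\pi/s$ at each of them.*

*Proof.* Take $k=iR/\omega$ with $R\to+\infty$. On $\gamma_y$ we have $|e^{kx}|=|e^{iky}|$. In the arclength $u$, equation (1) reads $\psi_{uu}+R^2\psi=\omega^2V\psi$. So $|k\psi|+|\psi'|$ changes by a bounded factor across $|\operatorname{Re}x|\le M$. Together with (13), this gives

$$T_y^{+-}=O(e^{2iky}),\qquad T_y^{-+}=O(e^{-2iky}).$$

Let $\sigma(y)$ be the step function with $\sigma(0)=0$ and jump $\sigma_j$ at $y_j$. Put

$$\tau(y)=\operatorname{Re}\frac{y-\sigma(y)}{\omega}.$$

Lemma 6 turns the preceding estimates into $T_0^{+-}=O(e^{-2R\tau(y)})$ and $T_0^{-+}=O(e^{2R\tau(\tilde y)})$, for any two lines $\gamma_y,\gamma_{\tilde y}$ without poles.

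On the other hand, $\kappa_--\kappa_+\sim\delta/2k$. So (14) gives, for each active pole,

$$|\Pi|\ge cR^{-2}\exp\bigl(-2R\,|\operatorname{Re}(\sigma_j/\omega)|\bigr).$$

Comparing the bounds, we obtain

$$\sup\tau-\inf\tau\le|\operatorname{Re}(\sigma_j/\omega)|.$$

The function $\tau$ is $2\pi$-periodic and increases with constant slope between active poles. The right side above is the size of its jump at $y_j$. Thus the two limits of $\tau$ at $y_j$ are its supremum and its infimum. The right limit must be the infimum, because $\tau$ increases after the jump.

So $\tau$ rises from its infimum to its supremum on every interval between consecutive active poles. These intervals all have length $2\pi/s$, and $\operatorname{Re}\bigl((\sigma_j-2\pi/s)/\omega\bigr)=0$. For consecutive active poles, the statement about lengths reads

$$\operatorname{Im}\bigl((x_{j+1}-x_j-2\pi i/s)/\omega\bigr)=0.$$

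A small change of $\omega$ does not alter the order of the poles. Both identities therefore hold on an arc of directions, which proves the lemma. ∎

**Proposition 8.** *In case V, $V$ is a Darboux transform of an Eckart potential.*

*Proof.* Let $U$ be the Eckart potential with poles $x_1+2\pi i\mathbb Z/s$, exponents $\rho_1,1-\rho_1$, and limits $V_\pm$. By periodicity its matrices $T_y^U$ have the same jumps as $T_y$. They therefore satisfy the same formula (14).

Outside a countable set of energies, $T_0^U$ and $T_0$ have nonzero entries, the same determinant and the same off-diagonal product. Hence $T_0^U=D_1T_0D_2$ with $D_1,D_2$ diagonal. The same relation then holds for every $y$.

In the basis $\mathbf f_-$, the monodromy on the $z$-sphere is generated by $D(2\pi\kappa_-)$ and the matrices $T_yT_0^{-1}$. So $D_1$ conjugates the monodromy of $V$ to that of $U$. Both equations are Fuchsian, so they are gauge equivalent. Apply Proposition 1. ∎

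Propositions 2, 3, 6 and 8 complete the proof of Theorem 1.

## 8. Consequences and illustrative examples

For rational potentials, "closed form" may be taken in the wider sense of [11]. A function is *Liouvillian* if it is built from rational functions by algebraic operations, integrals and exponentials.

**Corollary 1.** *Let $V\in\mathbb C(x)$ be neither finite-gap nor a Darboux transform of an oscillator or Coulomb potential. If $V$ is not of quadratic growth, then (1) has nonzero Liouvillian solutions at only finitely many energies. If it is, the number of such energies in $|E|\le R$ is $o(R)$.*

*Proof.* In case I the degree is $O(1+|E|)$. So by Theorem 1 it suffices to prove the following: if $V$ is not finite-gap, only finitely many Liouvillian energies fail to be factorization energies.

Take such an energy $E\ne V(\infty)$. Infinity is irregular, so the differential Galois group is infinite. By Kovacic's classification [18], there are independent solutions whose product $Y$ satisfies $Y^2\in\mathbb C(x)$. This product solves (3), and

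$$Y'^2-2YY''+4(V-E)Y^2$$

is a nonzero constant. Hence $Y$ is bounded at infinity and at poles of order greater than two. At the other poles its exponent is $2\rho$, $1$ or $2-2\rho$.

So $Y$ lies in one of finitely many finite-dimensional spaces $\sqrt h\,L$, where $L\subset\mathbb C(x)$ and $h$ divides the denominator of $V$. If there were infinitely many such energies, Lemma 1 would give a nonzero solution of (3) in $\sqrt h\,L[E]$. Its leading coefficient is constant, so $\sqrt h\in\mathbb C(x)$ and $V$ is finite-gap. ∎

The counting hypothesis can also be stated in terms of bound states.

**Corollary 2.** *Let $V\in K$ be real and regular on a real interval, assumed unbounded if $K=\mathbb C(x)$. Suppose that a semibounded self-adjoint realization of $H_V$ has infinitely many eigenvalues $E_0\le E_1\le\cdots$ below its essential spectrum, with eigenfunctions $\psi_i$. If $\psi_i'/\psi_i\in K$ for a set of indices of positive upper density, then $V$ is finite-gap or a Darboux transform of a classical potential. For rational $V$ it suffices that these $\psi_i$ be Liouvillian.*

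*Proof.* Assume that $V$ is not finite-gap. All but finitely many of the given eigenvalues are factorization energies; in the Liouvillian case this follows from the preceding proof. So one of the five cases holds, and case II is covered by Theorem 1(b).

In cases III–V the degree is $O(1+|E|^{1/2})$. The min–max principle on a fixed subinterval gives $E_i=O(i^2)$. In case I the degree is $O(1+|E|)$. Test functions on an interval of length $\sqrt i$, within distance $O(\sqrt i)$ of the origin, give $E_i=O(i)$. In each case the degree at $E_i$ is $O(i)$, so $V$ is exactly solvable. ∎

**Example 1.** The generalized transformation of [1] depends on a function $\gamma(x)$, and the new potential contains the term $\gamma''/\gamma$. Consider a simple zero of $\gamma^{-2}$ at which the other data are regular. There the new potential has a double pole with coefficient $3/4$, so its solutions branch.

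The first example of [1],

$$V=\frac{b^2x^2}{4}+\frac{(l+1)(l+2)}{x^2}-b\Bigl(l+\frac32\Bigr)+\frac{6b(l+1)}{(bx^2-2(l+1))^2},\qquad b>0,\quad -\tfrac32<l<-1,$$

has two such poles. Solutions for a finite-gap potential do not branch [6]. Those for a Darboux transform of I or II branch at no more than one finite point. By Corollary 2, the Liouvillian bound states of this potential have density zero.

The last example of [1] also has two such poles, and it is bounded at infinity. By Corollary 1 it has only finitely many Liouvillian energies.

**Example 2.** For trigonometric potentials, factorization energies cannot be replaced by Liouvillian energies in Theorem 1. Take $x_1\notin\pi i\mathbb Z$ and

$$V=-\frac3{64}\left(\frac1{\sinh^2(x/2)}+\frac1{\sinh^2((x-x_1)/2)}\right).$$

The exponents at both poles are $1/4$ and $3/4$, and $V$ is not even about either pole. By Proposition 5 it is not exactly solvable.

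However, let $E=-\kappa^2$ with $2\kappa\in\frac12+\mathbb Z$. The four local monodromies are then projective involutions with product one. They generate a virtually abelian group, so all solutions are Liouvillian.

## 9. Conclusions and outlook

We have classified the exactly solvable rational, trigonometric and elliptic potentials. Apart from the finite-gap ones, they all arise from five classical families by first order intertwining, so the technique misses nothing else in these classes.

Three questions remain open. First, in cases I, III, IV and V we have not shown that infinitely many factorization energies suffice. The proof uses positive density to cover the residue classes modulo $p$, and a very sparse infinite set would need another argument. Second, Example 2 shows that a classification of trigonometric potentials by Liouvillian energies must contain further families. Third, potentials given by an implicit change of variable, such as the general Natanzon potentials [19], belong to other function fields and are not covered here.

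## References

1. J. F. Cariñena, A. Ramos and D. J. Fernández C., *Group theoretical approach to the intertwined Hamiltonians*, Ann. Phys. **292** (2001), 42.
2. L. Infeld and T. E. Hull, *The factorization method*, Rev. Mod. Phys. **23** (1951), 21.
3. F. Cooper, A. Khare and U. Sukhatme, *Supersymmetry and quantum mechanics*, Phys. Rep. **251** (1995), 267.
4. J. J. Duistermaat and F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. **103** (1986), 177.
5. A. A. Oblomkov, *Monodromy-free Schrödinger operators with quadratically increasing potentials*, Theor. Math. Phys. **121** (1999), 1574.
6. F. Gesztesy and R. Weikard, *Picard potentials and Hill's equation on a torus*, Acta Math. **176** (1996), 73.
7. J. Gibbons and A. P. Veselov, *On the rational monodromy-free potentials with sextic growth*, arXiv:0807.3501.
8. A. Grigorev and E. Mukhin, *Monodromy free Schrödinger operators and affine $\mathfrak{sl}_2$ master functions*, arXiv:2605.30164.
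9. M. Á. García-Ferrero, D. Gómez-Ullate and R. Milson, *A Bochner type characterization theorem for exceptional orthogonal polynomials*, arXiv:1603.04358.
10. T. Combot, *Integrability of the one dimensional Schrödinger equation*, arXiv:1609.04348.
11. P. B. Acosta-Humánez, J. J. Morales-Ruiz and J.-A. Weil, *Galoisian approach to integrability of Schrödinger equation*, arXiv:1008.3445.
12. Y. Grandati, *Solvable rational extensions of the Morse and Kepler–Coulomb potentials*, arXiv:1103.5023.
13. C. Quesne, *Novel enlarged shape invariance property and exactly solvable rational extensions of the Rosen–Morse II and Eckart potentials*, SIGMA **8** (2012), 080.
14. N. M. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS **39** (1970), 175.
15. M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
16. F. Gesztesy and H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I, Cambridge University Press, 2003.
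17. J. Drach, C. R. Acad. Sci. Paris **168** (1919), 47 and 337.
18. J. Kovacic, *An algorithm for solving second order linear homogeneous differential equations*, J. Symbolic Comput. **2** (1986), 3.
19. G. A. Natanzon, *General properties of potentials for which the Schrödinger equation can be solved by means of hypergeometric functions*, Theor. Math. Phys. **38** (1979), 146.
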